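\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\tW}{\tilde{W}}

\begin{document}

\title[Lipschitz spaces adapted to Schr\"odinger operators]
{Lipschitz spaces adapted to Schr\"odinger operators: a short proof of the
heat semigroup characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\LL=-\Delta+V$ on $\R^n$, $n\ge3$, with $V\ge0$ in a reverse H\"older
class of exponent $q>n/2$. De Le\'on-Contreras and Torrea showed that, for
$0<\alpha\le 2-n/q$, the Lipschitz space $\Lambda^\alpha_\LL$ given by second
differences and the critical radius equals the space $\Lambda^W_{\alpha/2}$
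given by the heat semigroup of $\LL$.

We give a short proof of this theorem, endpoint included, starting from the
Feynman--Kac formula and the $A_p$ property of $V$. The heat kernel estimates
on which the original proof rests are replaced by two elementary bounds for
the single function $e^{-t\LL}1$.
\end{abstract}

\maketitle

\section{Introduction}

Smoothness of order $0<\alpha<2$ of a bounded function on $\R^n$ can be read
either from its second differences or from the size of
$\partial_te^{t\Delta}f$. This goes back to Taibleson and Stein, see
\cite{Taibleson,Stein}.

This note is motivated by the work of De Le\'on-Contreras and Torrea \cite{DT},
who found the corresponding result for $\LL=-\Delta+V$ on $\R^n$, $n\ge3$. Here
$V\in L^q_{\rm loc}$ is nonnegative, not identically zero, and satisfies
\begin{equation}\label{RH}
\Big(\frac1{|B|}\int_BV^q\Big)^{1/q}\le\frac C{|B|}\int_BV
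\quad\text{for all balls }B,
\end{equation}
with $n/2<q<\infty$. The critical radius is
$$
\rho(x)=\sup\{r>0:\psi(x,r)\le1\},\qquad\text{where}\quad
\psi(x,r)=r^{2-n}\int_{B(x,r)}V.
$$
We have two aims:
\begin{itemize}
\item To prove their result without importing any heat kernel estimate that
involves $\rho$.
\item To do so without auxiliary function spaces, and without comparing the
derivatives of $W_t=e^{-t\LL}$ and $\tW_t=e^{t\Delta}$.
\end{itemize}

We begin with the definitions and statements, all of which come from \cite{DT}.

\begin{definition}
For $0<\alpha<2$, a measurable function $f$ belongs to $\Lambda^\alpha_\LL$ if
$$
M^\LL_\alpha[f]=\|\rho^{-\alpha}f\|_\infty\quad\text{and}\quad
N_\alpha[f]=\sup_{z\ne0}
\frac{\|f(\cdot+z)+f(\cdot-z)-2f\|_\infty}{|z|^\alpha}
$$
are finite. Its norm is $M^\LL_\alpha[f]+N_\alpha[f]$.
\end{definition}

The {\bf heat size condition} on $f$ consists of two requirements:
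\begin{gather}
\int_{\R^n}e^{-|z|^2/t}|f(z)|\,dz<\infty\quad\text{for all }t>0,\label{size1}\\
\lim_{t\to\infty}\partial_t^\ell W_tf(x)=0\quad\text{for all }x\in\R^n
\text{ and }\ell=0,1,2,\dots\label{size2}
\end{gather}
For $\alpha>0$ and $f$ satisfying \eqref{size1}, put
$$
S^W_\alpha[f]=\sup_{t>0}t^{k-\alpha/2}\|\partial_t^kW_tf\|_\infty,
\qquad k=[\alpha/2]+1.
$$

\begin{theorem}[{\cite[Theorem 1.3]{DT}}]\label{growth}
Let $\alpha>0$.
\begin{itemize}
\item[(a)] If $M^\LL_\alpha[f]<\infty$, then $f$ satisfies the heat size
condition.
\item[(b)] If $f$ satisfies the heat size condition, then
$M^\LL_\alpha[f]\le CS^W_\alpha[f]$.
\end{itemize}
\end{theorem}

\begin{definition}
For $\alpha>0$, a function $f$ belongs to $\Lambda^W_{\alpha/2}$ if it
satisfies the heat size condition and $S^W_\alpha[f]<\infty$. Its norm is
$M^\LL_\alpha[f]+S^W_\alpha[f]$.
\end{definition}

By Theorem \ref{growth}, one obtains the same space by requiring only that this
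norm be finite. The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.5]{DT}}]\label{main}
If $0<\alpha\le2-n/q$, then $\Lambda^\alpha_\LL=\Lambda^W_{\alpha/2}$, and the
two norms are equivalent.
\end{theorem}

Let us compare the proofs. The one in \cite{DT} starts from the bounds of Kurata
\cite{Kurata} and Dziuba\'nski--Zienkiewicz \cite{DZ} for the heat kernel,
taken at complex times, whose decay beyond the critical radius rests on the
Fefferman--Phong inequality. It also uses a pointwise bound for the kernel of
$\tW_t-W_t$. It then develops a scale of spaces of unbounded functions for
$\Delta$, and transfers it to $\LL$ by differentiating the perturbation formula
and estimating the three resulting terms.

None of these steps is needed here. Instead we estimate the mass $W_t1(x)$: it
is close to $1$ for $t\ll\rho(x)^2$ and decays rapidly for $t\gg\rho(x)^2$
(Proposition \ref{mass}). The decay gives Theorem \ref{growth}(b) by one
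integration. The small time bound shows that $W_tf$ and $\tW_tf$ approach $f$ at
the same rate, and one telescoping sum converts this rate into both norms.
Apart from textbook real analysis and the spectral theorem, we take for granted
only the facts (F) and (A) stated in Section \ref{technical}.

For $0<\alpha<1$, these spaces were introduced in \cite{BHS} and described by the
Poisson semigroup in \cite{MSTZ}. The strategy of \cite{DT} has since been
carried to the Heisenberg group \cite{HHH} and to Dunkl--Schr\"odinger operators
\cite{H1}, in both cases below the endpoint. The work closest to ours is that of
Hejna-\L y\.zwa \cite{H2}, who determines the potentials on the real line for
which the analogue of Theorem \ref{main} holds. She already works with
$1-W_t1$ and $W_tf-f$, and the inequality behind our Lemma \ref{comparison}
appears in the proof of \cite[Lemma 3.10]{H2}. In that paper $n=1$, and
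$M^\LL_\alpha[f]<\infty$ is part of the definition of both spaces, whereas in
Theorem \ref{main} it has to be deduced. Our main new ingredient is the proof of
the decay needed for this, Proposition \ref{mass}(ii), by a self-improving use
of H\"older's inequality. The estimates of that proposition are themselves known
consequences of \cite{Kurata,DZ}; see also \cite{RT} for heat kernel bounds with
$A_\infty$ potentials. Classical ingredients are credited where they appear.

Section \ref{properties} contains the estimates for the semigroup and the proof
of Theorem \ref{growth}. Theorem \ref{main} is proved in Section \ref{proofmain}.

We write $\delta=2-n/q\in(0,2)$. The positive constants $c$ and $C$ may change
from line to line. They depend only on $n$, $q$, $\alpha$, the constant in
\eqref{RH}, and any parameters shown as subscripts.

\section{Properties of the heat semigroup associated to $\LL$}\label{properties}

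\subsection{Technical results}\label{technical}

We use two standard facts.

\medskip
\noindent{\bf (F)} {\it The Feynman--Kac formula}, see \cite{Simon}. The
semigroup $W_t$ has a continuous symmetric kernel, with
\begin{equation}\label{domination}
0\le W_t(x,z)\le\tW_t(x-z)=(4\pi t)^{-n/2}e^{-|x-z|^2/4t},
\end{equation}
and $W_tg(x)=\mathbb E_x[e^{-A_t}g(X_t)]$ for $g\ge0$. Here $X$ is Brownian
motion with generator $\Delta$, and $A_t=\int_0^tV(X_s)\,ds$ is almost surely
finite.

\medskip
\noindent{\bf (A)} {\it Reverse H\"older weights are $A_p$ weights for some $p$},
see \cite{CF} or \cite[Chapter V]{Stein2}. Thus $V>0$ a.e., and there is
$\eta>0$ such that $V\,dz$ and $V^{-\eta}dz$ are doubling measures and
$\frac1{|B|}\int_BV^{-\eta}\le C\big(\frac1{|B|}\int_BV\big)^{-\eta}$ for all
balls $B$.

\medskip
Taking expectations in $e^{-A_t}=1-\int_0^te^{-A_s}V(X_s)\,ds$, we get
\begin{equation}\label{loss}
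W_t1(x)=1-\int_0^tW_sV(x)\,ds.
\end{equation}
A doubling measure gives $B(x,2^j\sqrt t)$ at most $C^j$ times the mass of
$B(x,\sqrt t)$. Hence, by (A) and a sum over dyadic annuli, for every $b>0$,
\begin{equation}\label{average}
t^{-n/2}\int_{\R^n}e^{-b|x-z|^2/t}\,(tV(z))^a\,dz\le C_b\,\psi(x,\sqrt t)^a,
\qquad a\in\{1,-\eta\}.
\end{equation}

The next two lemmas are well known, see \cite{Shen} and \cite{Davies}
respectively. In the weak forms that we need, each has a proof of a few lines.

\begin{lemma}\label{radius}
We have $0<\rho<\infty$, and
\begin{gather}
\psi(x,r)\le C\Big(\frac r{\rho(x)}\Big)^\delta\ \text{ if }r\le\rho(x),\qquad
\psi(x,r)\ge c\Big(\frac r{\rho(x)}\Big)^\delta\ \text{ if }r\ge\rho(x),
\label{psi}\\
\rho(z)\le C(\rho(x)+|x-z|).\label{rho}
\end{gather}
\end{lemma}

\begin{proof}
H\"older's inequality on $B(x,r)$ and \eqref{RH} on $B(x,R)$ give
$\psi(x,r)\le C(r/R)^\delta\psi(x,R)$ for $r\le R$. So the continuous function
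$\psi(x,\cdot)$ tends to $0$ at $0$ and to $\infty$ at $\infty$. Hence
$0<\rho(x)<\infty$ and $\psi(x,\rho(x))=1$, and \eqref{psi} follows. For
$r=\rho(x)+|x-z|$ we have $\psi(z,2r)\ge2^{2-n}\psi(x,r)\ge c$. Thus either
$\rho(z)\le2r$ or, by \eqref{psi}, $c\le(2r/\rho(z))^\delta$. Both cases give
\eqref{rho}.
\end{proof}

\begin{lemma}\label{derivatives}
For $\ell\ge0$,
$\ |\partial_t^\ell W_t(x,z)|\le C_\ell\,t^{-n/2-\ell}e^{-c_\ell|x-z|^2/t}$.
\end{lemma}

\begin{proof}
For $t>2s$ we have
$g(t):=W_t(x,z)=\langle e^{-(t-2s)\LL}W_s(x,\cdot),W_s(z,\cdot)\rangle$, and
$\|W_s(x,\cdot)\|_2^2\le s^{-n/2}$ by \eqref{domination}. Differentiate in $t$
and then take $s=t/4$. The spectral theorem gives
$|g^{(\ell)}(t)|\le C_\ell t^{-n/2-\ell}$ for all $\ell$. The Gaussian factor is
present for $\ell=0$. It passes from $\ell$ to $\ell+1$, with
$c_{\ell+1}=c_\ell/4$, because Taylor's formula with step
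$h=te^{-c_\ell|x-z|^2/4t}$ gives
\[
|g^{(\ell+1)}(t)|\le\frac2h\sup_{[t,2t]}|g^{(\ell)}|
+h\sup_{[t,2t]}|g^{(\ell+2)}|.\qedhere
\]
\end{proof}

Write $W_t^{(\ell)}$ for the operator with kernel $\partial_t^\ell W_t(x,z)$. If
$f$ satisfies \eqref{size1}, Lemma \ref{derivatives} justifies differentiation
under the integral sign and Fubini's theorem. Thus, at every point,
$$
\partial_t^\ell W_tf=W_t^{(\ell)}f,\qquad
W^{(\ell)}_{t+s}f=W_sW_t^{(\ell)}f=W_t^{(\ell)}W_sf.
$$

\subsection{The mass of the heat kernel}

\begin{proposition}\label{mass}
For all $x\in\R^n$ and $t>0$,
\begin{itemize}
\item[(i)] $0\le1-W_t1(x)\le C\big(\sqrt t/\rho(x)\big)^\alpha$, if
$0<\alpha\le\delta$;
\item[(ii)] $W_t1(x)\le C_N\big(1+\sqrt t/\rho(x)\big)^{-N}$, for every $N>0$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $x$, and write $\rho=\rho(x)$ and $m(t)=W_t1(x)$. By \eqref{loss}, $m$ is
nonincreasing, with values in $[0,1]$.

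(i) We may assume $t\le\rho^2$. By \eqref{domination}--\eqref{psi},
$$
1-m(t)\le\int_0^t\tW_sV(x)\,ds\le C\int_0^t\psi(x,\sqrt s)\frac{ds}s
\le C\Big(\frac{\sqrt t}\rho\Big)^\delta
\le C\Big(\frac{\sqrt t}\rho\Big)^\alpha.
$$

(ii) We may assume $N>2$. Put $\theta=\eta/(1+\eta)$ and
$\varepsilon=\theta\delta/N\in(0,1)$, and let $t\ge\rho^2$. By \eqref{loss},
$\int_{2t}^{3t}W_sV(x)\,ds=m(2t)-m(3t)\le m(t)$. So there is $s\in[2t,3t]$ for
which $K(z)=W_s(x,z)$ satisfies
\begin{equation}\label{first}
\int K\cdot tV\,dz\le m(t)\le m(t)^{1-\varepsilon}.
\end{equation}
From \eqref{domination} we obtain two bounds for $K$:
$$
K(z)=\int W_t(x,w)W_{s-t}(w,z)\,dw\le t^{-n/2}m(t),\qquad
K(z)\le t^{-n/2}e^{-|x-z|^2/12t}.
$$
Therefore
$K(z)\le m(t)^{1-\varepsilon}t^{-n/2}e^{-\varepsilon|x-z|^2/12t}$, and
\eqref{average} gives
\begin{equation}\label{second}
\int K\cdot(tV)^{-\eta}\,dz\le C_N\,m(t)^{1-\varepsilon}\psi(x,\sqrt t)^{-\eta}.
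\end{equation}
Since $\eta(1-\theta)=\theta$, H\"older's inequality, \eqref{first},
\eqref{second} and \eqref{psi} yield
\begin{align*}
m(3t)\le\int K\,dz
&\le\Big(\int K\cdot tV\,dz\Big)^\theta
\Big(\int K\cdot(tV)^{-\eta}dz\Big)^{1-\theta}\\
&\le C_N\,m(t)^{1-\varepsilon}\big(\sqrt t/\rho\big)^{-\theta\delta}.
\end{align*}
As $\theta\delta=\varepsilon N$, this says that $G(t)=(\sqrt t/\rho)^Nm(t)$
satisfies
$$
G(3t)\le C_N\,G(t)^{1-\varepsilon},\qquad t\ge\rho^2.
$$
The bound $G\le\max\{3^{N/2},C_N^{1/\varepsilon}\}$ holds on $(0,3\rho^2]$, and
the last inequality carries it from $t$ to $3t$. So it holds for all $t$.
Together with $m\le1$, this is (ii).
\end{proof}

If $f$ satisfies \eqref{size1} and $x$ is a Lebesgue point of $f$, then, as
$t\to0$,
\begin{equation}\label{initial}
|W_tf(x)-f(x)|\le\int\tW_t(x-z)|f(z)-f(x)|\,dz+(1-W_t1(x))|f(x)|\to0.
\end{equation}
Indeed, the last term tends to $0$ by (i). The integral over $|x-z|\le1$ tends
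to $0$ by the usual property of Lebesgue points. The rest does so by dominated
convergence, since there $\tW_t(x-z)\le Ce^{-|x-z|^2/8}$ for $t\le1$.

\subsection{Growth at infinity. Proof of Theorem \ref{growth}}

(a) By \eqref{rho}, for every $x$ and almost every $z$,
\begin{equation}\label{fbound}
|f(z)|\le CM^\LL_\alpha[f]\,\big(\rho(x)^\alpha+|x-z|^\alpha\big).
\end{equation}
This gives \eqref{size1}. By Lemma \ref{derivatives}, it also gives
$|W_t^{(\ell)}f|\le C_\ell M^\LL_\alpha[f]\,t^{-\ell}(\rho+\sqrt t)^\alpha$
everywhere. Using the Cauchy--Schwarz inequality, \eqref{domination} and
\eqref{rho}, we get
\begin{align*}
|W_{2t}^{(\ell)}f(x)|^2
&\le W_t1(x)\;W_t\big(|W_t^{(\ell)}f|^2\big)(x)\\
&\le C_\ell\,W_t1(x)\,M^\LL_\alpha[f]^2\,t^{-2\ell}(\rho(x)+\sqrt t)^{2\alpha}.
\end{align*}
By Proposition \ref{mass}(ii), this tends to $0$ as $t\to\infty$.

\medskip
(b) We may assume $S^W_\alpha[f]<\infty$. For every $x$,
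$$
|W_t^{(k)}f(x)|=|W_{t/2}W^{(k)}_{t/2}f(x)|
\le CS^W_\alpha[f]\,t^{\alpha/2-k}\,W_{t/2}1(x).
$$
By \eqref{size2} we may integrate $k$ times from infinity. With Proposition
\ref{mass}(ii) for some $N>\alpha$, this gives, for all $s>0$,
\begin{align*}
|W_sf(x)|&\le\int_s^\infty t^{k-1}|W_t^{(k)}f(x)|\,dt\\
&\le CS^W_\alpha[f]\int_0^\infty t^{\alpha/2-1}W_{t/2}1(x)\,dt
\le CS^W_\alpha[f]\,\rho(x)^\alpha.
\end{align*}
Now let $s\to0$ and use \eqref{initial}. \qed

\section{Proof of Theorem \ref{main}}\label{proofmain}

In this section $0<\alpha\le\delta<2$, so that $k=1$.

\subsection{From rates of approximation to derivatives}

The following is Bernstein's dyadic argument from approximation theory. For its
counterpart for holomorphic semigroups, see \cite{BB}.

\begin{lemma}\label{telescope}
Let $(T_t,Q_t)$ be either $(W_t,W_t^{(1)})$ or
$(\tW_t,\partial_{x_i}\partial_{x_j}\tW_t)$. Suppose that
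$M^\LL_\alpha[f]<\infty$ and that $\|T_tf-f\|_\infty\le Et^{\alpha/2}$ for all
$t>0$. Then
$$
|Q_tf(x)|\le CE\,t^{\alpha/2-1},\qquad x\in\R^n,\ t>0.
$$
\end{lemma}

\begin{proof}
In both cases $Q_{2t}f=Q_tT_tf$, and the kernel of $Q_t$ is bounded in modulus
by $Ct^{-n/2-1}e^{-c|x-z|^2/t}$. So $|Q_tg|\le C\|g\|_\infty/t$ for bounded $g$.
Also $Q_tf(x)\to0$ as $t\to\infty$, by \eqref{fbound} and $\alpha<2$. Hence
\[
|Q_tf(x)|=\Big|\sum_{\nu\ge0}Q_{2^\nu t}\big(f-T_{2^\nu t}f\big)(x)\Big|
\le CE\sum_{\nu\ge0}(2^\nu t)^{\alpha/2-1}\le CE\,t^{\alpha/2-1}.\qedhere
\]
\end{proof}

\subsection{Comparison of the semigroups of $\Delta$ and $\LL$}

\begin{lemma}\label{comparison}
If $M^\LL_\alpha[f]<\infty$, then
$\|\tW_tf-W_tf\|_\infty\le CM^\LL_\alpha[f]\,t^{\alpha/2}$ for all $t>0$.
\end{lemma}

\begin{proof}
We argue as in \cite[Lemma 3.10]{H2}. The kernel $\tW_t(x-z)-W_t(x,z)$ lies
between $0$ and $\tW_t(x-z)$, and its integral in $z$ is $1-W_t1(x)$. By
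\eqref{fbound},
$$
|\tW_tf(x)-W_tf(x)|\le CM^\LL_\alpha[f]
\Big(\rho(x)^\alpha\big(1-W_t1(x)\big)+\int\tW_t(z)|z|^\alpha dz\Big).
$$
Both terms in parentheses are at most $Ct^{\alpha/2}$, the first by Proposition
\ref{mass}(i) and the second by scaling.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

Let $f\in\Lambda^\alpha_\LL$. It satisfies the heat size condition by Theorem
\ref{growth}(a). The Gauss kernel is even and has integral $1$, so
$$
\|\tW_tf-f\|_\infty
\le\frac12\int\tW_t(z)\,\|f(\cdot+z)+f(\cdot-z)-2f\|_\infty\,dz
\le CN_\alpha[f]\,t^{\alpha/2}.
$$
By Lemma \ref{comparison},
$\|W_tf-f\|_\infty\le C(M^\LL_\alpha[f]+N_\alpha[f])\,t^{\alpha/2}$. Lemma
\ref{telescope} for $W_t$ then gives
$$
S^W_\alpha[f]\le C\big(M^\LL_\alpha[f]+N_\alpha[f]\big).
$$

Conversely, let $f\in\Lambda^W_{\alpha/2}$. By Theorem \ref{growth}(b),
$M^\LL_\alpha[f]\le CS^W_\alpha[f]$. By \eqref{initial},
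$$
\|W_tf-f\|_\infty\le\int_0^t\|\partial_sW_sf\|_\infty\,ds
\le CS^W_\alpha[f]\,t^{\alpha/2}.
$$
By Lemma \ref{comparison}, the same bound holds for $\|\tW_tf-f\|_\infty$. Lemma
\ref{telescope} for $\tW_t$ then bounds the second spatial derivatives of
$\tW_tf$ by $CS^W_\alpha[f]\,t^{\alpha/2-1}$. As in the classical case, we write
$f=(f-\tW_tf)+\tW_tf$ and apply Taylor's formula to the second summand:
$$
\|f(\cdot+z)+f(\cdot-z)-2f\|_\infty
\le CS^W_\alpha[f]\,\big(t^{\alpha/2}+|z|^2t^{\alpha/2-1}\big).
$$
The choice $t=|z|^2$ gives $N_\alpha[f]\le CS^W_\alpha[f]$. Thus the two spaces
coincide and their norms are equivalent. \qed

\end{document}
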